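\documentclass[12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the Severi inequality in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}
\subsection{Main result}
All varieties in this paper are complex and projective. A variety is \textit{of maximal Albanese dimension} when its Albanese map is generically finite onto the image.

The example to keep in mind, taken from \cite{Zh}, is a double cover $f: X \to A$ of an abelian $n$-fold, branched over a smooth member of $|2H|$ with $H$ very ample. Here $K_X=f^*H$ and $f_*\mathcal O_X(K_X)=\mathcal O_A(H)\oplus \mathcal O_A$, so that
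$$
K_X^n=2H^n, \qquad \chi(K_X)=\frac{H^n}{n!}.
$$
These covers attain equality in the following theorem of Barja \cite{Ba} and Zhang \cite{Zh}, for which we give a short proof.

\begin{theorem}\label{severi}
If $X$ is a normal, minimal, Gorenstein projective $n$-fold of general type and of maximal Albanese dimension, then
$$
K_X^n \ge 2\, n!\, \chi(K_X).
$$
\end{theorem}

As in \cite{Zh}, \textit{minimal} means that $K_X$ is nef and the singularities are terminal. Canonical singularities suffice for our proof, and it does not use that $X$ is of general type.

The surface case is due to Pardini \cite{Pa}, who applied the slope inequality on \'etale covers induced from the Albanese variety and passed to a limit. In higher dimension, Barja combined her covers with Xiao's method and continuous linear series. Zhang combined them with a relative Noether inequality and the generic vanishing theorem \cite{GL}. His estimate was streamlined by Yuan and Zhang \cite[Theorem 1.2]{YZ}, whose proof blows up a pencil, filters the line bundle by its nef thresholds, and controls an error term through the induction. Barja, Pardini and Stoppino \cite{BPS} found another proof: they extend the continuous rank to a function of a real variable and compare its derivative with that of the volume. The theorem also follows from the relative Severi inequality of Hu and Zhang \cite{HZ}.

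Our proof keeps Pardini's covers and the reduction to Clifford's theorem. It needs no fibration, no estimate of error terms, no theory of continuous ranks or of volumes, and no generic vanishing.

\subsection{Idea of the proof}
Let $B$ be big and base point free, and let $L$ be nef. Under a bound on the degree $LB^{n-1}$, we show in Proposition \ref{clifford} that
$$
2\, n!\, h^0(L) \le \big(L+(n+1)B\big)^n.
$$
The shift by $(n+1)B$ is the main point. With $N=L+nB$, the same inequality for $L-B$ and for $L|_B$ contributes $N^n$ and $nN^{n-1}B$. These are the first two terms of $(N+B)^n$, so the induction closes at once.

We apply this on Pardini's covers to $L=K+B$ rather than to $K$. Then $h^0(L)=\chi(L)$ by Kawamata--Viehweg vanishing. As the degree of the cover grows, $B$ becomes negligible on both sides, and Theorem \ref{severi} is what remains.

Both steps have antecedents. The induction is a discrete counterpart of the comparison of derivatives in \cite{BPS}, and our degree bound is a variant of the numerical subcanonicity used there. Repeated passage to moving parts is the basic device of \cite{Zh, YZ}; for surfaces, the moving parts of $|L-iB|$ are compared in \cite[\S 3.3]{HZ}. The principle that ordinary vanishing on covers induced by isogenies lies behind generic vanishing comes from Hacon \cite{Ha}; see \cite{JP} for a formulation with small ample twists. What we add is the shifted inequality and its direct application to $K+B$.

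\section{Preliminaries}
This section lists the standard facts that we use. Divisors are Cartier, with the possible exception of canonical divisors, and $\sim$ denotes linear equivalence.

\subsection{Nef divisors and moving parts}\label{moving}
Let $V$ be a normal variety of dimension $n$. By Kleiman's theorem, a product of $k$ nef divisors has non-negative degree on every effective $k$-cycle \cite[\S 1.4]{La}.

\begin{lemma}\label{monotone}
If $P$ and $Q$ are nef and $P \sim Q+Z$ with $Z \ge 0$, then $Q^n \le P^n$.
\end{lemma}

\begin{proof}
We have $P^n-Q^n=\sum_{i=0}^{n-1} P^iQ^{n-1-i}Z \ge 0$.
\end{proof}

Let $\pi: V' \to V$ be a birational morphism with $V'$ normal. Pulling back divisors by $\pi$ preserves $h^0$ and intersection numbers. Since $\pi_*K_{V'}=K_V$, the projection formula also gives
\begin{equation}\label{projection}
K_{V'}(\pi^*B)^{n-1}=K_VB^{n-1}
\end{equation}
for every divisor $B$ on $V$.

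If $h^0(D)>0$ and $\pi$ is the normalized blow-up of the base ideal of $|D|$, then
$$
\pi^*D \sim M+Z, \qquad Z \ge 0, \qquad h^0(M)=h^0(D),
$$
with $|M|$ base point free. We call $M$ the \textit{moving part} of $D$. It is nef, and it may be zero.

\subsection{Singularities and vanishing}\label{sing}
Suppose that $V$ is Gorenstein with canonical singularities. These singularities are rational \cite[Theorem 5.22]{KM}. Hence the cohomology of a line bundle on $V$ is unchanged by pulling back to a resolution, and the Albanese map is a morphism on $V$ \cite[Lemma 8.1]{Ka}.

\begin{theorem}[Kawamata--Viehweg]\label{vanishing}
If $V$ is Gorenstein with canonical singularities and $B$ is nef and big, then $h^i(K_V+B)=0$ for all $i>0$.
\end{theorem}

This is the usual smooth statement \cite[Theorem 4.3.1]{La} applied on a resolution $\pi$, because $h^i(K_V+B)=h^{n-i}(-B)=h^{n-i}(-\pi^*B)$ by Serre duality and rationality.

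\section{Shifted Clifford inequality}
The following bound holds without any assumption on the Albanese map.

\begin{prop}\label{clifford}
Let $V$ be a normal variety of dimension $n \ge 1$, and let $B$ be a divisor with $|B|$ base point free and $B^n>0$. Let $L$ be a nef divisor such that
\begin{equation}\label{degree}
LB^{n-1} \le \big(K_V+(n+1)B\big)B^{n-1}.
\end{equation}
Then
$$
2\, n!\, h^0(L) \le \big(L+(n+1)B\big)^n.
$$
\end{prop}

\begin{proof}
We treat all triples $(V,B,L)$ together, by induction on $n$ and, for fixed $n$, on the non-negative integer $LB^{n-1}$. By \S\ref{moving}, passing to a resolution changes none of the numbers in the statement. So we may take $V$ smooth.

Let $n=1$. We must show that $2h^0(L) \le \deg L+2\deg B$, which is clear if $h^0(L)=0$. If $h^0(L)$ and $h^1(L)$ are both positive, Clifford's theorem gives $2h^0(L) \le \deg L+2$, and $\deg B \ge 1$. If $h^1(L)=0$, then Riemann--Roch and \eqref{degree} give
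$$
2h^0(L)=2\deg L-\deg K_V \le \deg L+2\deg B.
$$

Now let $n \ge 2$, and consider the nef divisor $N=L+nB$. Since $B^n>0$, a general member $W \in |B|$ is smooth and irreducible by Bertini's theorems. The restriction sequence gives
\begin{equation}\label{split}
h^0(L) \le h^0(L-B)+h^0(L|_W).
\end{equation}

\textbf{The term $h^0(L|_W)$.}
We have $(B|_W)^{n-1}=B^n>0$, and by adjunction
$$
\big(K_V+(n+1)B\big)|_W \sim K_W+nB|_W.
$$
Thus the hypothesis \eqref{degree} for $(W,B|_W,L|_W)$ is the same inequality as for $(V,B,L)$. Induction on the dimension gives
\begin{equation}\label{first}
2\,(n-1)!\, h^0(L|_W) \le (N|_W)^{n-1}=N^{n-1}B.
\end{equation}

\textbf{The term $h^0(L-B)$.}
We claim that
\begin{equation}\label{second}
2\, n!\, h^0(L-B) \le N^n.
\end{equation}
As $N$ is nef, we may assume that $h^0(L-B)>0$. Write $\pi^*(L-B) \sim M+Z$ on $V'$ as in \S\ref{moving}, and put $B'=\pi^*B$. Then
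$$
0 \le M(B')^{n-1} \le (L-B)B^{n-1} < LB^{n-1}.
$$
By \eqref{projection}, the right-hand side of \eqref{degree} is the same for $(V',B')$ as for $(V,B)$. So $(V',B',M)$ satisfies \eqref{degree} and has smaller degree, and the second induction gives
$$
2\, n!\, h^0(L-B)=2\, n!\, h^0(M) \le \big(M+(n+1)B'\big)^n.
$$
Since $\pi^*N \sim M+(n+1)B'+Z$, Lemma \ref{monotone} bounds the last number by $N^n$. This proves \eqref{second}.

Finally, \eqref{split}, \eqref{first} and \eqref{second} yield
$$
2\, n!\, h^0(L) \le N^n+nN^{n-1}B \le (N+B)^n,
$$
the remaining binomial terms being non-negative because $N$ and $B$ are nef.
\end{proof}

\section{Asymptotic behavior of adjoint sections}\label{covers}
Let $X$ be as in Theorem \ref{severi}, let $\alpha: X \to A$ be its Albanese morphism, and let $m=\dim A$. Choose a symmetric very ample line bundle $H$ on $A$ and put $B=\alpha^*H$. Then $B^n>0$, because $\alpha$ is generically finite onto its image.

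Following Pardini \cite{Pa}, for each integer $d \ge 1$ we form the cartesian square
$$
\xymatrix{X_d \ar[r]^{\phi_d} \ar[d]_{\alpha_d} & X \ar[d]^{\alpha} \\
A \ar[r]^{\mu_d} & A}
$$
in which $\mu_d$ is multiplication by $d$. The map $\phi_d$ is finite and \'etale of degree $d^{2m}$, and $B_d=\alpha_d^*H$ is base point free. Since $\mu_d^*H \sim d^2H$ \cite[Proposition 2.3.5]{BL}, we have
\begin{equation}\label{scaling}
K_{X_d} \sim \phi_d^*K_X, \qquad d^2B_d \sim \phi_d^*B.
\end{equation}
Every connected component of $X_d$ is therefore a normal Gorenstein variety with canonical singularities, on which $K_{X_d}$ is nef and $B_d^n>0$. We do not need to know that $X_d$ is connected, since $h^0$, $\chi$ and intersection numbers are additive over the components.

\begin{prop}\label{limit}
We have
$$
\lim_{d \to \infty} \frac{h^0(K_{X_d}+B_d)}{d^{2m}}=\chi(K_X).
$$
\end{prop}

\begin{proof}
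Fix a resolution $\varepsilon: Y \to X$ and define the polynomial
$$
p(t)=\int_{Y} \exp\big(\varepsilon^*K_X+t\,\varepsilon^*B\big)\, {\rm td}(Y).
$$
By Hirzebruch--Riemann--Roch and \S\ref{sing}, $p(0)=\chi(\varepsilon^*K_X)=\chi(K_X)$.

Let $Y_d=Y \times_X X_d$. The projection $\varepsilon_d: Y_d \to X_d$ is a resolution. The projection $\psi_d: Y_d \to Y$ is \'etale of degree $d^{2m}$, so ${\rm td}(Y_d)=\psi_d^*{\rm td}(Y)$. By \eqref{scaling},
$$
\varepsilon_d^*(K_{X_d}+B_d)=\psi_d^*\big(\varepsilon^*K_X+d^{-2}\varepsilon^*B\big) \quad \text{in } H^2(Y_d,\mathbb Q).
$$
Using in turn Theorem \ref{vanishing}, the rationality of the singularities, and Hirzebruch--Riemann--Roch on $Y_d$, we obtain
$$
h^0(K_{X_d}+B_d)=\chi(K_{X_d}+B_d)=\chi\big(\varepsilon_d^*(K_{X_d}+B_d)\big)=d^{2m}p(d^{-2}).
$$
The assertion follows, since $p(d^{-2})$ tends to $p(0)$.
\end{proof}

\section{Proof of Theorem \ref{severi}}
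Keep the notation of Section \ref{covers}. On each component of $X_d$, the divisor $L=K_{X_d}+B_d$ is nef, and it satisfies \eqref{degree} with respect to $B_d$ because $B_d^n>0$. Apply Proposition \ref{clifford} and sum over the components. By \eqref{scaling}, the result is
$$
2\, n!\, h^0(K_{X_d}+B_d) \le \big(K_{X_d}+(n+2)B_d\big)^n
= d^{2m}\Big(K_X+\frac{n+2}{d^2}B\Big)^n.
$$
Divide by $d^{2m}$ and let $d \to \infty$. The left-hand side tends to $2\, n!\, \chi(K_X)$ by Proposition \ref{limit}, and the right-hand side tends to $K_X^n$. Hence $K_X^n \ge 2\, n!\, \chi(K_X)$. \qed

\end{document}
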